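# Capacities and linear functionals of superprocesses with arbitrary Lévy motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider superprocesses, with or without immigration, whose spatial motion is an arbitrary Lévy process and whose branching mechanism is an arbitrary one of unbounded variation. The space-time measures against which such a process can be integrated are exactly those that vanish on the null sets of an explicit capacity. The same condition is necessary and sufficient for the solvability of the log-Laplace equation with measure data. This extends theorems of Baras and Pierre and of Dynkin and Kuznetsov, with no assumption of symmetry, scaling or existence of densities. The proof rests on a truncation inequality for potentials whose constant does not depend on the motion. We deduce an integral test that decides between absolute continuity and singularity of the states, a formula for their carrying dimension under stable branching, and a necessary and sufficient condition for collision local times under binary branching.

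## 1. Introduction

Let $E$ be a second countable locally compact abelian group with Haar measure $dx$, for instance $\mathbb R^d$. Write $M(E)$ for the finite measures on $E$ and $B(E)^+$ for the bounded non-negative Borel functions. Let $\xi$ be a Lévy process in $E$, with semigroup $P_tf(x)=\mathbf Ef(x+\xi_t)$. We take a branching mechanism $\phi(z)=bz+\psi(z)$, where $b\in\mathbb R$ and
$$\psi(z)=cz^2+\int_0^\infty(e^{-zu}-1+zu)\,m(du),\qquad c\ge0,\quad \int_0^\infty (u\wedge u^2)\,m(du)<\infty. \tag{1.1}$$
We assume that it has unbounded variation, that is, $\psi(z)/z\to\infty$ as $z\to\infty$. The $(\xi,\phi)$-*superprocess* $X$ has the transition semigroup $(Q_t)$ determined by $\mathbf E_\mu e^{-X_t(f)}=e^{-\mu(V_tf)}$, where
$$V_tf+\int_0^te^{-b(t-s)}P_{t-s}\psi(V_sf)\,ds=e^{-bt}P_tf,\qquad f\in B(E)^+. \tag{1.2}$$
Probability measures $(N_t)$ on $M(E)$ form a *skew convolution semigroup* if $N_{r+t}=(N_rQ_t)*N_t$. The kernels $Q_t(\mu,\cdot)*N_t$ then define an *immigration process* $Y$. Li [22] constructed these processes from Kuznetsov measures and described how the immigrating families enter the space. See [23] for the general theory.

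A basic question about the trajectories is on which sets the population can be observed. Given a finite measure $\nu$ on space-time, one asks whether
$$\int Y_t(x)\,\nu(dt,dx) \tag{1.3}$$
can be defined by smoothing, although the density $Y_t(x)$ usually does not exist. A point mass $\nu$ leads to the problem of densities, and $\nu=dt\otimes\delta_x$ to that of local times. If $\nu$ is the occupation measure of a second population, (1.3) is a collision local time.

For diffusions and $\psi(z)=z^p$ the answer is classical. Baras and Pierre [3, 4] proved that the log-Laplace equation with datum $\nu$ is solvable exactly when $\nu$ charges no set of zero Sobolev capacity. Dynkin [14] identified these sets with the polar sets of the superdiffusion, and Dynkin and Kuznetsov [15] characterized its linear additive functionals. Marcus [24] extended the elliptic theorem for the Laplacian to a large class of nonlinearities. Chen and Véron [9] treated the fractional Laplacian. Klimsiak [21] developed the elliptic theory for symmetric Dirichlet operators with absolutely continuous resolvents, including a capacity criterion for powers.

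The space-time process is never symmetric, and a general Lévy process has no kernel estimates to work with. Dunst and Klimsiak [13] explain how the usual tools already fail for anisotropic stable motions. Hitting probabilities do not help either, since jumps make the closed support spread instantaneously; see Perkins [27].

Our main result answers the question for every $\xi$ and every $\phi$ as above. When $\xi$ has transition densities $p_t$, the *energy* of $\nu$ is
$$\mathcal E(\nu)=\int_{\mathbb R\times E}\psi\Big(\int_{\{s>t\}}e^{-(s-t)}p_{s-t}(y-x)\,\nu(ds,dy)\Big)\,dt\,dx .$$
The general definition is given in section 2. A set has *zero capacity* if no measure of finite energy charges it. Every $\nu$ splits into a part $\nu_r$ that vanishes on such sets and a part carried by one of them. We prove that the log-Laplace equation with datum $\nu$ is solvable if and only if $\nu=\nu_r$ (Theorem 4.1). If the mean of $Y$ has a bounded continuous density $h$, the smoothed versions of (1.3) always converge in probability, and the limit has mean $\int h\,d\nu_r$ (Theorem 5.1).

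Three applications follow. First, $Y_t$ is a.s. absolutely continuous if
$$\xi\text{ has transition densities and }\int_0^1dt\int_E\psi(p_t(x))\,dx<\infty, \tag{1.4}$$
and it is a.s. singular otherwise (Theorem 6.1). Second, for stable branching we compute the carrying dimension of $Y_t$ for every Lévy motion (Theorem 6.2). For Brownian and symmetric stable motions these questions were studied by Dawson and Hochberg [11], Fleischmann [17] and Delmas [12]. Third, we decide when two populations with binary branching have a non-trivial collision local time (Theorem 5.3). The Brownian case is due to Barlow, Evans and Perkins [5], and Mytnik [25] proved existence results for stable motions. Bounded variation has to be excluded: for such a mechanism and a motionless $\xi$, the state $X_t$ contains a deterministic multiple of $X_0$, so there is no dichotomy.

The difficult half of these results is necessity. It comes from Theorem 3.1, which says that any mass surviving the nonlinear absorption is accounted for by a part of the datum that has bounded energy. The strategy of testing the equation against a truncated potential is that of [3], and for Bessel potentials the truncation estimate is due to Maz'ya and Adams; see [1, Section 3.3]. Hinz, Masamune and Suzuki [19] derived such estimates from semigroup gradient bounds in a local setting.

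We prove a truncation estimate for all Lévy generators. Two known devices enter its proof. One is semigroup interpolation with a jointly convex remainder, as in [2] and [8]. The other is the obstacle decomposition, which goes back to Brezis and Strauss [7] and was recently used for Riesz transforms in [26] and [10].

Section 2 introduces energy and capacity. The truncation theorem is proved in section 3 and applied to the log-Laplace equation in section 4. Linear functionals and collision local times are treated in section 5, and the states at a fixed time in section 6.

## 2. Preliminaries

In sections 2–4, $S$ is a second countable locally compact abelian group and $\eta$ is any Lévy process in $S$. Unmarked integrals, $L^1$-norms and $|\cdot|$ refer to Haar measure. Let $B_1(S)^+=B(S)^+\cap L^1$. For $\alpha>0$ put
$$U^\alpha f(x)=\int_0^\infty e^{-\alpha t}\mathbf Ef(x+\eta_t)\,dt,$$
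and let $\hat U^\alpha$ be the resolvent of $-\eta$. We omit the superscript when $\alpha=1$. For $\nu\in M(S)$ define the measure $U\nu$ by $U\nu(g)=\nu(\hat Ug)$. Absolutely continuous measures are identified with their densities, which is consistent with the action of $U$ on functions.

In these three sections $\psi$ may be any convex function $[0,\infty)\to[0,\infty)$ such that, for some $p\ge2$,
$$\psi(0)=0,\qquad \lim_{z\to\infty}\psi(z)/z=\infty,\qquad \psi(z)/z^p\text{ is non-increasing}. \tag{2.1}$$
This covers (1.1), with $p=2$, and all powers $z^r$ with $r>1$. It implies $\psi(\lambda z)\le(\lambda\vee\lambda^p)\psi(z)$. Let $q=p/(p-1)$ and $\psi^*(y)=\sup_{z\ge0}(yz-\psi(z))$. Substituting $\lambda^{q-1}z$ for $z$ in this supremum gives
$$\psi^*(\lambda y)\le\lambda^q\psi^*(y),\qquad 0\le\lambda\le1,\ y\ge0. \tag{2.2}$$

The *energy* of $\nu\in M(S)$ is $\mathcal E(\nu)=\int\psi(U\nu)$ if $U\nu$ is absolutely continuous, and $\mathcal E(\nu)=\infty$ otherwise. We have
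$$\mathcal E(\nu)=\sup_{f\in C_c(S)^+}\Big\{\nu(\hat Uf)-\int\psi^*(f)\Big\}. \tag{2.3}$$
One inequality is Young's. For the other, Lusin's theorem allows bounded Borel $f\ge0$ with compact support in the supremum. If $U\nu$ has a singular part, take large multiples of the indicator of a compact Haar null set that it charges. If $U\nu$ has density $k$, take $f=\psi'(k+)1_{K\cap\{k\le n\}}$ with $K$ compact.

Thus $\mathcal E$ is convex, increasing and translation invariant, and it is lower semicontinuous for vague convergence of bounded sequences. It does not increase under convolution with a probability measure. The measures of finite energy form a convex cone.

A Borel set has *zero capacity* if it is null for every measure of finite energy. We call $\nu\in M(S)$ *regular* if it charges no such set, and *exceptional* if it is carried by one.

We shall use the minimax theorem of Fan [16] in the following form. Let $\mathcal K$ be a compact convex set and $\mathcal F$ a convex set. If a real function on $\mathcal K\times\mathcal F$ is continuous and affine in the first variable and convex in the second, then $\inf_{\mathcal F}\max_{\mathcal K}=\max_{\mathcal K}\inf_{\mathcal F}$.

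**Lemma 2.1.** *Every $\nu\in M(S)$ is uniquely the sum of a regular measure $\nu_r$ and an exceptional measure $\nu_e$. There are measures $\nu_k$ of finite energy with $\nu_k\uparrow\nu_r$.*

*Proof.* The Borel sets $B$ with $\mathcal E(1_B\nu)<\infty$ are stable under finite unions. Choose an increasing sequence $B_k$ of them along which $\nu(B_k)$ tends to the supremum. Put $\nu_k=1_{B_k}\nu$, $\nu_r=\lim\nu_k$ and $\nu_e=\nu-\nu_r$. Then $\nu_r$ is regular.

If $g\nu_e$ has finite energy, so has $1_{\{g>\varepsilon\}}\nu_e$, which vanishes by maximality. Hence $\nu_e$ is singular to every measure of finite energy.

We finish with Rainwater's argument [29]. The set $\mathcal K_n=\{\sigma:\sigma(1)\le n,\ \mathcal E(\sigma)\le n\}$ is convex and vaguely compact. For each $\sigma\in\mathcal K_n$, the infimum of $\sigma(f)+\nu_e(1-f)$ over $f\in C_c(S)$ with $0\le f\le1$ is zero. By the minimax theorem, one such function $f_n$ satisfies $\sigma(f_n)+\nu_e(1-f_n)\le2^{-n}$ for all $\sigma\in\mathcal K_n$. The set $\{f_n\to1\}$ carries $\nu_e$ and has zero capacity. Uniqueness is clear. $\square$

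A *mollifier* is a sequence $\rho_n\in C_c(S)^+$ whose supports shrink to $\{0\}$ and whose integrals tend to $1$. A check accent, as in $\check\rho$, denotes reflection through the origin.

**Lemma 2.2.** *Let $D$ be the density of the absolutely continuous part of $\sigma\in M(S)$. Then $\int(|\sigma*\rho_n-D|\wedge1)\to0$ for every mollifier.*

*Proof.* We have $D*\rho_n\to D$ in $L^1$. Up to an arbitrarily small mass, the singular part of $\sigma$ is carried by a compact Haar null set $K$, and $|K+\operatorname{supp}\rho_n|\to0$. $\square$

In particular, the mass of the singular part is a measurable function of $\sigma$.

**Example 2.1.** Let $\eta$ be Brownian motion and $\psi(z)=z^r$. The Borel sets of zero capacity are those that are null for the Bessel capacity $C_{2,r/(r-1)}$; see [1, Chapter 2].

**Example 2.2.** Let $S=\mathbb R^n$, $\mathbf Ee^{i\zeta\cdot\eta_t}=e^{-t\Lambda(\zeta)}$ and $\psi(z)=cz^2$. By Plancherel's theorem,
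$$\mathcal E(\nu)=\frac{c}{(2\pi)^n}\int\frac{|\hat\nu(\zeta)|^2}{|1+\Lambda(\zeta)|^2}\,d\zeta,$$
where $\hat\nu$ is the Fourier transform of $\nu$.

## 3. Truncation of potentials

The goal of this section is the following estimate. Its constant depends neither on the group nor on the Lévy process.

**Theorem 3.1.** *For $0<\delta\le1$ and $K>0$ there is a constant $C(p,\delta,K)$ with the following property. Suppose that $\nu\in M(S)$ and non-negative $u,w\in L^1$ satisfy*
$$u+Uw=U\nu,\qquad \int u\ge\delta\nu(1),\qquad\int\psi(u)\le K\nu(1).$$
*Then there is a measure $\nu'\le\nu$ such that*
$$\nu'(1)\ge\tfrac12\delta\,\nu(1),\qquad \mathcal E(\nu')\le C(p,\delta,K)\,\nu(1).$$

We first work with bounded generators. Let $\pi\in M(S)$ and $\alpha>0$, and put
$$\Pi v(x)=\int v(x+y)\,\pi(dy),\qquad \ell=\alpha+\pi(1),\qquad A=\ell-\Pi .$$
Then $A^{-1}=\int_0^\infty e^{-\alpha t}T_t\,dt$, where $T_t=\exp\{t(\Pi-\pi(1))\}$ is a compound Poisson semigroup. For $v\in B(S)^+$ define
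$$Hv(x)=\int\frac{(v(x+y)-v(x))^2}{v(x+y)+v(x)}\,\pi(dy),\qquad 0/0=0.$$
The integrand is convex and homogeneous of degree one in the pair of values of $v$. So $H$ is positively homogeneous and subadditive.

**Lemma 3.2.** *If $f\in B(S)^+$ and $v=A^{-1}f$, then $Hv\le33\sup f$.*

*Proof.* We may assume $f\le1$. For $a,a'\ge0$ let
$$\Gamma(a,a')=a'^{3/2}-a^{3/2}-\tfrac32a^{1/2}(a'-a)=(\sqrt{a'}-\sqrt a)^2\big(\sqrt{a'}+\tfrac12\sqrt a\big).$$
This function is jointly convex. Indeed, its Hessian has positive diagonal entries and determinant $\frac9{32a}(\sqrt{a'/a}+\sqrt{a/a'}-2)\ge0$. Moreover,
$$(a'-a)^2\le2(\sqrt a+\sqrt{a'})\,\Gamma(a,a'). \tag{3.1}$$

Fix $x$ and write $a_t=T_tf(x)$ and $a'_t=a_t'(y)=T_tf(x+y)$. With $g=T_{t-s}f$,
$$\frac d{ds}T_s\big[(T_{t-s}f)^{3/2}\big](x)=\int T_s\big[\Gamma(g,g(\cdot+y))\big](x)\,\pi(dy)\ge\int\Gamma(a_t,a'_t)\,\pi(dy).$$
The inequality is Jensen's, together with the fact that $T_s$ commutes with translations. Integrating over $s\in[0,t]$ gives
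$$t\int\Gamma(a_t,a_t')\,\pi(dy)\le T_t(f^{3/2})(x)\le a_t. \tag{3.2}$$

Abbreviate $v=v(x)$ and $v'=v(x+y)$. If $v=0$, then $a_t\equiv0$, and (3.2) gives $v'=0$ for $\pi$-a.e. $y$. Suppose $v>0$ and put $\omega(t)=(t/v)\vee(t/v)^{1/2}$. By (3.1) and the Cauchy–Schwarz inequality,
$$(v'-v)^2\le\int_0^\infty e^{-\alpha t}\omega(t)\Gamma(a_t,a'_t)\,dt\cdot2\int_0^\infty e^{-\alpha t}\frac{\sqrt{a_t}+\sqrt{a'_t}}{\omega(t)}\,dt .$$
In the last integral, the interval $(0,v)$ contributes at most $2\int_0^v(v/t)^{1/2}dt=4v$. Since $\sqrt a\,v/t\le\frac12(a+v^2/t^2)$, the interval $(v,\infty)$ contributes at most $\frac12(v+v')+v$. The second factor is therefore at most $11(v+v')$. Divide by $v+v'$, integrate against $\pi$ and use (3.2):
$$Hv(x)\le11\int_0^\infty e^{-\alpha t}\frac{\omega(t)a_t}t\,dt\le11\Big(\int_0^v\frac{dt}{\sqrt{tv}}+\frac1v\int_0^\infty e^{-\alpha t}a_t\,dt\Big)=33 .\qquad\square$$

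In the next two lemmas $F(y)=\psi^*(ay)$, where $a>0$ is arbitrary.

**Lemma 3.3.** *If $f\in B_1(S)^+$ and $v=A^{-1}f$, then $\int F(Hv/68)\le(p-1)\int F(f)$.*

*Proof.* Fix $\lambda>0$. The map $w\mapsto\ell^{-1}(f+\Pi w-\lambda)^+$ is a strict contraction of $B(S)^+$ in the supremum norm. Let $w$ be its fixed point, and put
$$g=f-Aw=(f+\Pi w)\wedge\lambda,\qquad\Omega_\lambda=\{w>0\}.$$
Then $0\le g\le\lambda$, $g=\lambda$ on $\Omega_\lambda$, and $v=w+A^{-1}g$. In particular $w\in L^1$.

Outside $\Omega_\lambda$ we have $Hw=\Pi w\le\lambda$. By subadditivity and Lemma 3.2, $Hv\le34\lambda$ there. Also $\int_{\Omega_\lambda}Aw\ge\ell\int w-\int\Pi w\ge0$, so that $\lambda|\Omega_\lambda|\le\int_{\Omega_\lambda}f<\infty$.

Apply these facts at level $2\lambda$ and use $f\le\lambda+(f-\lambda)^+$. We obtain
$$|\{Hv>68\lambda\}|\le|\Omega_{2\lambda}|\le\frac1\lambda\int(f-\lambda)^+ .$$
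Now integrate against $dF(\lambda)$, integrate by parts, and use (2.2):
$$\int F(Hv/68)\le\int dx\int_0^{f(x)}\Big(\frac{f(x)}\lambda-1\Big)dF(\lambda)=\int f(x)\,dx\int_0^{f(x)}\frac{F(\lambda)}{\lambda^2}\,d\lambda\le\frac1{q-1}\int F(f).$$
Since $1/(q-1)=p-1$, this is the assertion. $\square$

**Lemma 3.4.** *Let $f\in B_1(S)^+$, $v=A^{-1}f$ and $\varepsilon>0$. Then $g=A[v/(\varepsilon+v)]$ is non-negative, and*
$$\int F(\varepsilon g/C_p)\le\int F(f),\qquad C_p=138(p-1).$$

*Proof.* Put $W=\varepsilon+v(x)$ and $W'=\varepsilon+v(x+y)$. From
$$\frac1{W'}-\frac1W=\frac{W-W'}{W^2}+\frac{(W-W')^2}{W^2W'}$$
we get
$$g=\frac{\varepsilon f+\alpha v^2}{W^2}+\varepsilon\int\frac{(W-W')^2}{W^2W'}\,\pi(dy).$$
Since $(W+W')/(W^2W')\le2/\varepsilon^2$, it follows that $0\le\varepsilon g\le f+\alpha v+2Hv$.

Jensen's inequality gives $\int F(\alpha v)\le\int F(f)$. The function $(f+\alpha v+2Hv)/138$ is a convex combination of $f$, $\alpha v$ and $Hv/68$. Lemma 3.3 therefore yields $\int F(\varepsilon g/138)\le(p-1)\int F(f)$. Finally, $F(y/(p-1))\le F(y)/(p-1)$. $\square$

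*Proof of Theorem 3.1.* Let $\varepsilon=\delta/(2+2K)$, $a=C_p/\varepsilon^2$ and $F(y)=\psi^*(ay)$. Take $f\in C_c(S)^+$ and put $v=\hat Uf$ and $\Phi=v/(\varepsilon+v)$.

For $\lambda>0$, the operator $A=\lambda-\lambda^2\hat U^{1+\lambda}$ has the form considered above, with $\alpha=\lambda/(1+\lambda)$. By the resolvent equation,
$$A\hat U=\hat UA=R_\lambda,\qquad R_\lambda:=\lambda\hat U^{1+\lambda}.$$
Thus $Av=R_\lambda f\ge0$. Since $R_\lambda$ is convolution with a subprobability measure, $\int F(R_\lambda f)\le\int F(f)$. By Lemma 3.4, the function $g=A\Phi\ge0$ satisfies $\int\psi^*(g/\varepsilon)\le\int\psi^*(af)$.

Test the equation $u+Uw=U\nu$ against $1$ and against $g$. As $\hat Ug=R_\lambda\Phi\le1$, we find
$$\int u+\int w=\nu(1),\qquad\int ug+\int w\ge\nu(R_\lambda\Phi).$$
Subtracting and applying Young's inequality gives
$$\int u\le\nu(1-R_\lambda\Phi)+\varepsilon\int\psi(u)+\varepsilon\int\psi^*(af).$$
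The function $\Phi$ is bounded and continuous, so $R_\lambda\Phi\to\Phi$ boundedly as $\lambda\to\infty$. Moreover $1-\Phi=\varepsilon/(\varepsilon+v)\le\varepsilon+(1-v)^+$. By the choice of $\varepsilon$,
$$\tfrac12\delta\nu(1)\le\nu\big((1-\hat Uf)^+\big)+\varepsilon\int\psi^*(af)=\max_{\nu'\le\nu}\Big\{\nu'(1)-\nu'(\hat Uf)+\varepsilon\int\psi^*(af)\Big\}.$$

This holds for every $f\in C_c(S)^+$, and $\{\nu'\in M(S):\nu'\le\nu\}$ is convex and weakly compact. By the minimax theorem, a single $\nu'$ works for all $f$. Taking the infimum over $f$ and using (2.3), we get
$$\tfrac12\delta\nu(1)\le\nu'(1)-\varepsilon\,\mathcal E(\varepsilon\nu'/C_p).$$
Both assertions follow, with $C(p,\delta,K)=\varepsilon^{-1}(C_p/\varepsilon)^p$. $\square$

## 4. The log-Laplace equation with measure data

Let $\Xi(x,z)$ be a Borel function on $S\times[0,\infty)$ that is convex in $z$ and satisfies, for some $K\ge1$,
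$$K^{-1}\psi(z)\le\Xi(x,z)\le K\psi(z). \tag{4.1}$$
Write $\Xi(u)$ for the function $x\mapsto\Xi(x,u(x))$. A *solution* of
$$u+U\Xi(u)=U\nu \tag{4.2}$$
is a non-negative $u\in L^1$ with $\Xi(u)\in L^1$ for which (4.2) holds as an identity of measures. This is the integral form of $u-\mathcal Lu+\Xi(u)=\nu$, where $\mathcal L$ is the generator of $\eta$. Parabolic equations are obtained by taking a space-time process for $\eta$.

**Theorem 4.1.** *Let $\nu\in M(S)$. Equation (4.2) has a solution if and only if $\nu$ is regular, and the solution $u[\nu]$ is then unique. For every $\nu\in M(S)$ and every mollifier, $u[\nu*\rho_n]\to u[\nu_r]$ in $L^1$.*

In the language of Brezis, Marcus and Ponce [6], the reduced measure of $\nu$ is thus $\nu_r$. We begin with bounded data, where the arguments belong to the $L^1$-theory of [7]. For $f,g\in B_1(S)^+$ put
$$d(f,g)=\|Uf-Ug\|_1+\|\Xi(Uf)-\Xi(Ug)\|_1 .$$
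By convexity, $d(\lambda f,\lambda g)\le\lambda d(f,g)$ for $0\le\lambda\le1$.

**Lemma 4.2.** *(i) For $f\in B_1(S)^+$ there is a unique $u[f]\in B_1(S)^+$ that satisfies $u+U\Xi(u)=Uf$ everywhere. The map $f\mapsto u[f]$ is increasing and subadditive.*

*(ii) If $u,u'$ are solutions with real-valued data $f,f'\in L^1$, then $\|u-u'\|_1\le\|f-f'\|_1$.*

*(iii) For $f,g\in B_1(S)^+$,*
$$\|u[f]-u[g]\|_1+\|\Xi(u[f])-\Xi(u[g])\|_1\le2d(f,g).$$

*Proof.* (i) Let $M\ge\sup f$. By (4.1) and convexity, the functions $\Xi(x,\cdot)$ have a common Lipschitz constant $\lambda$ on $[0,M]$. The equation is equivalent to $u=U^{1+\lambda}(f+\lambda u-\Xi(u))$. The right side is a strict contraction of $\{0\le u\le M\}$, increasing in both $u$ and $f$. This gives existence, uniqueness and monotonicity, and $u\le Uf$ gives integrability. Since $\Xi(x,\cdot)$ is superadditive, $u[f]+u[g]$ is the solution for a datum at least $f+g$. Subadditivity follows.

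(ii) If $z=Uk$ with $k\in L^1$, then
$$\|z\|_1\le\int k\operatorname{sgn}z. \tag{4.3}$$
Indeed, $\lambda(z-\lambda U^{1+\lambda}z)=\lambda U^{1+\lambda}k\to k$ in $L^1$, and the integral of the left side against $\operatorname{sgn}z$ is at least $\frac\lambda{1+\lambda}\|z\|_1$. Apply (4.3) to $z=u-u'$ and use the monotonicity of $\Xi$.

(iii) Extend $\Xi(x,\cdot)$ by zero to negative arguments. Put $v=Uf$, $v'=Ug$, $z=v-u[f]$ and $z'=v'-u[g]$. Then $z-z'=U(k_1+k_2)$, where
$$k_1=\Xi(v-z)-\Xi(v'-z),\qquad k_2=\Xi(v'-z)-\Xi(v'-z').$$
Since $z\ge0$, convexity gives $|k_1|\le|\Xi(v)-\Xi(v')|$. Also $k_2\operatorname{sgn}(z-z')=-|k_2|$. So (4.3) gives $\|z-z'\|_1+\|k_2\|_1\le\|k_1\|_1$, which implies the assertion. $\square$

**Lemma 4.3.** *If $v\ge0$ and $v,\psi(v)\in L^1$, then $\Xi(v*\rho_n)\to\Xi(v)$ in $L^1$. Consequently, if $\nu$ has finite energy, then $d(\nu*\rho_n,\nu*\rho_m)\to0$ as $n,m\to\infty$.*

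*Proof.* We have $v*\rho_n\to v$ in $L^1$. By Jensen's inequality, $\Xi(v*\rho_n)\le C\,\psi(v)*\rho_n$, and the right side converges in $L^1$. Apply the generalized dominated convergence theorem along a.e. convergent subsequences. For the second statement take $v=U\nu$. $\square$

**Lemma 4.4.** *If $f_n\in B_1(S)^+$ and $f_n\,dx$ converges weakly to an exceptional measure $\nu$, then $u[f_n]\to0$ in $L^1$.*

*Proof.* We have $\int u[f_n]+\int\Xi(u[f_n])=\int f_n$, and hence $\int\psi(u[f_n])\le K\int f_n$. If the assertion fails, then $\nu\ne0$, and $\int u[f_n]\ge\delta\int f_n$ along a subsequence for some $\delta>0$. Theorem 3.1 gives measures $\nu_n'\le f_n\,dx$ with bounded energies and with masses bounded away from zero. They are tight. Any limit point is a non-zero measure of finite energy dominated by $\nu$, which is impossible. $\square$

*Proof of Theorem 4.1.* Let $\nu_k\uparrow\nu_r$ be as in Lemma 2.1. By Lemmas 4.2(iii) and 4.3, $u[\nu_k*\rho_n]$ converges in $L^1$ to a solution $u_k$ with datum $\nu_k$. The $u_k$ increase, and by monotone convergence their limit $u$ is a solution with datum $\nu_r$. Subadditivity gives
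$$0\le u[\nu*\rho_n]-u[\nu_k*\rho_n]\le u[\nu_e*\rho_n]+U\big((\nu_r-\nu_k)*\rho_n\big).$$
Let $n\to\infty$ and then $k\to\infty$. By Lemma 4.4, $u[\nu*\rho_n]\to u$ in $L^1$.

Now suppose that $\bar u$ is any solution with datum $\nu$. Then $\bar u*\rho_n$ is a solution with datum $\nu*\rho_n+e_n$, where $e_n=\Xi(\bar u*\rho_n)-\Xi(\bar u)*\rho_n$. By Lemma 4.3, $e_n\to0$ in $L^1$. Lemma 4.2(ii) gives $\bar u=u$. Hence $U\nu=U\nu_r$, and comparison of total masses shows that $\nu_e=0$. $\square$

## 5. Linear functionals of immigration processes

From now on $\psi$ is given by (1.1), $S=\mathbb R\times E$ and $\eta_t=(t,\xi_t)$. In this section $Y$ is a right continuous immigration process with initial state $\mu\in M(E)$ and immigration rate $\kappa\in M(E)$. This means that $N_t$ has Laplace functional $\exp\{-\int_0^t\kappa(V_sf)\,ds\}$. The choice $\kappa=0$ gives the superprocess. We assume:

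**(H)** For $t>0$ we have $\mathbf EY_t(dx)=h(t,x)\,dx$, where $h$ is bounded and continuous on $I\times E$ for every compact $I\subset(0,\infty)$.

This holds for every $\xi$ if $\mu$ and $\kappa$ have bounded continuous densities. It holds for every $\mu$ if $\kappa=0$ and $\xi$ has a transition density that is bounded and continuous on each such $I\times E$.

For a function $f(t,x)=f_t(x)$ on $S$, write $Y(f)=\int_0^\infty Y_t(f_t)\,dt$.

**Theorem 5.1.** *Assume (H). Let $\nu\in M(S)$ be carried by $I\times E$ for a compact interval $I\subset(0,\infty)$. Then $Y(\nu*\rho_n)$ converges in probability to a random variable $Y[\nu]$ that does not depend on the mollifier, and*
$$Y[\nu]=Y[\nu_r]\ \text{ a.s.},\qquad\mathbf EY[\nu]=\int h\,d\nu_r .$$
*If $h>0$ $\nu$-a.e., then the convergence holds in $L^1$ if and only if $\nu$ is regular, and $Y[\nu]=0$ a.s. if and only if $\nu$ is exceptional.*

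*If $\nu$ is exceptional, then $Y(f_n)\to0$ in probability for every sequence $f_n\in B_1(S)^+$ that vanishes outside $I\times E$ and converges weakly to $\nu$.*

Fix $a,T>0$ with $I\subset(2a,T)$. Let $\mathcal D$ be the set of $f\in B_1(S)^+$ that vanish outside $[2a,T]\times E$. For $f\in\mathcal D$, the weighted occupation time formula [23, Chapters 5 and 9] states that
$$\mathbf Ee^{-Y(f)}=\exp\Big\{-\mu(u_0)-\int_0^T\kappa(u_t)\,dt\Big\},$$
where $u$ is the unique bounded non-negative solution of
$$u_t+\int_t^Te^{-b(s-t)}P_{s-t}\psi(u_s)\,ds=\int_t^Te^{-b(s-t)}P_{s-t}f_s\,ds,\qquad0\le t\le T. \tag{5.1}$$
Integrating (5.1) against $\mu$ and $\kappa$ gives
$$-\log\mathbf Ee^{-Y(f)}=\int hf-J(f),\qquad J(f):=\int_{(0,T]\times E}h\,\psi(u). \tag{5.2}$$

To connect this with section 4, let $\theta(t)=e^{(1-b)t}$ on $[0,T]$ and $\theta(t)=1$ elsewhere. Put $\Xi((t,x),z)=\theta(t)\psi(z/\theta(t))$. Then (4.1) holds. Multiplying (5.1) by $\theta(t)$ shows that
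$$\theta u=u[\theta f],\qquad\theta\psi(u)=\Xi(u[\theta f])\qquad\text{on }[0,T]\times E. \tag{5.3}$$

**Lemma 5.2.** *There is a constant $C$ such that $|J(f)-J(f')|\le C\,d(\theta f,\theta f')$ for all $f,f'\in\mathcal D$.*

*Proof.* Let $u,u'$ be the corresponding solutions of (5.1), and let $r\in[a,2a]$. For $t\le r$ we have $u_t=V_{r-t}u_r$. Hence
$$\int_{(0,r]\times E}h\psi(u)=\mathbf EY_r(u_r)-\mu(V_ru_r)-\int_0^r\kappa(V_{r-t}u_r)\,dt .$$
The operator $V_t$ is increasing, subadditive and dominated by $e^{-bt}P_t$. Therefore $|V_tg-V_tg'|\le e^{-bt}P_t|g-g'|$, and so
$$|J(f)-J(f')|\le2\int_Eh(r,x)|u_r(x)-u_r'(x)|\,dx+\int_{(r,T]\times E}h\,|\psi(u)-\psi(u')| .$$
Average over $r\in[a,2a]$ and use (H), (5.3) and Lemma 4.2(iii). $\square$

*Proof of Theorem 5.1.* *Step 1: exceptional measures.* Let $f_n\in\mathcal D$ converge weakly to an exceptional $\nu$. By Lemma 4.4, $\tilde u_n=u[\theta f_n]\to0$ in $L^1$. For $g\in C_0(S)$ and for $g=1$,
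$$\int\big(\theta f_n-\Xi(\tilde u_n)\big)\hat Ug=\int\tilde u_ng\to0 .$$
Since $\hat U1=1$ and $\hat UC_0(S)$ is dense in $C_0(S)$, the measures $\Xi(\tilde u_n)\,dt\,dx$ converge weakly to $\theta\nu$.

Take a continuous $\chi:\mathbb R\to[0,1]$ that equals $1$ on $I$ and has support in $(a,T)$. Then
$$J(f_n)\ge\int\chi h\theta^{-1}\,\Xi(\tilde u_n)\to\int h\,d\nu=\lim_n\int hf_n .$$
By (5.2), $Y(f_n)\to0$ in probability.

*Step 2: measures of finite energy.* Let $\mathcal E(\nu)<\infty$ and $f_n=\nu*\rho_n$. For large $n$ we have $f_n\in\mathcal D$ and $\theta f_n=(\theta\nu)*\rho_n'$, where $\rho_n'(t,x)=e^{(1-b)t}\rho_n(t,x)$ is again a mollifier. By Lemmas 4.3 and 5.2, $J(f_n)$ converges. So $L(\nu)=\lim\mathbf Ee^{-Y(f_n)}$ exists. Interlacing two mollifiers shows that it does not depend on the mollifier.

We now use a device familiar from Dynkin's constructions of linear functionals. Since $(\rho_n+\rho_m)/2$ is a mollifier along any sequences $n,m\to\infty$,
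$$\mathbf E\big(e^{-Y(f_n)}-e^{-Y(f_m)}\big)^2\to L(2\nu)-2L(2\nu)+L(2\nu)=0 .$$
The means $\mathbf EY(f_n)$ are bounded. Hence $Y(f_n)$ converges in probability to a finite limit $Y[\nu]$, which is again independent of the mollifier.

For fixed $n$, (5.2) gives $J(\lambda f_n)/\lambda\to0$ as $\lambda\downarrow0$. This convergence is uniform in $n$, because
$$|J(\lambda f_n)-J(\lambda f_m)|\le C\lambda\,d(\theta f_n,\theta f_m),\qquad0<\lambda\le1 .$$
Thus $-\lambda^{-1}\log\mathbf Ee^{-\lambda Y[\nu]}\to\int h\,d\nu$, that is, $\mathbf EY[\nu]=\int h\,d\nu$.

*Step 3: general measures.* With the notation of Lemma 2.1,
$$Y(\nu*\rho_n)=Y(\nu_k*\rho_n)+Y((\nu_r-\nu_k)*\rho_n)+Y(\nu_e*\rho_n).$$
The mean of the middle term tends to $\int h\,d(\nu_r-\nu_k)$, which is small for large $k$. By Steps 1 and 2, the left side converges in probability to the increasing limit of the $Y[\nu_k]$. This limit has mean $\int h\,d\nu_r$. The assertion about $L^1$-convergence follows from Scheffé's lemma. $\square$

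**Example 5.1.** Let $G$ be the $1$-resolvent of $\xi$. For $\sigma\in M(E)$, define the energy and the regular part $\sigma_r$ on $E$ by means of $G$. Then, for every non-degenerate compact interval $I$,
$$(1_I\,dt\otimes\sigma)_r=1_I\,dt\otimes\sigma_r .$$
To see this, note first that finiteness of $\mathcal E(1_Idt\otimes\sigma)$ does not depend on $I$. Take $I=[0,2]$ and put $G_1=\int_0^1e^{-s}P_s\,ds$, so that $G=\sum_{k\ge0}e^{-k}P_kG_1$. At time $t$, the potential of $1_Idt\otimes\sigma$ is

- at least $G_1\sigma$ for $t\in[0,1]$;
- at most $G\sigma$ for $t\in[0,2]$, and zero for $t>2$;
- at most $e^tP_{-t}G\sigma$ for $t<0$.

So $1_Idt\otimes\sigma$ and $\sigma$ have finite energy simultaneously. Next, suppose that $\nu'\le1_Idt\otimes\sigma_e$ has finite energy, and let $\sigma'$ be its spatial marginal. Convolving $\nu'$ in time with a sufficiently wide uniform law gives a measure that dominates a positive multiple of $1_Idt\otimes\sigma'$. Then $\sigma'$ has finite energy, and therefore $\sigma'=0$.

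In particular, let $h>0$. The local time at a point is then non-trivial if and only if $G(0,\cdot)$ has a density $g$ with $\int\psi(g)<\infty$.

We turn to collisions. Let $E=\mathbb R^d$, and let $Y^1,Y^2$ be independent processes as above that satisfy (H). Suppose that $\psi_j(z)=c_jz^2$, and that the motions have arbitrary characteristic exponents $\Psi_j$. The space-time exponents are $\Lambda_j(\tau,\zeta)=-i\tau+\Psi_j(\zeta)$. The index $j$ marks all objects attached to $Y^j$. We regard $Y^j$ as the measure $Y^j_t(dx)\,dt$ on $S$.

**Theorem 5.3.** *For $g\in C_c((0,\infty)\times\mathbb R^d)^+$, the limit*
$$\mathcal C(g)=\lim_{n\to\infty}\iint g(y)\rho_n(z-y)\,Y^1(dz)\,Y^2(dy)$$
*exists in probability. If*
$$\int_{\mathbb R^{1+d}}\frac{d\tau\,d\zeta}{|1+\Lambda_1|^2\,|1+\Lambda_2|^2}<\infty, \tag{5.4}$$
*then $\mathbf E\,\mathcal C(g)=\int gh_1h_2$. Otherwise $\mathcal C(g)=0$ a.s.*

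*Proof.* Put $\nu=gY^2$. Conditioning on $Y^2$ and applying Theorem 5.1, we see that the limit exists and equals $Y^1[\nu]$.

Suppose that (5.4) holds, and let $k_n=U_1\rho_n$. Then $U_1(\nu*\rho_n)(z)=Y^2(g\,k_n(z-\cdot))$. Expanding (5.2) to second order gives
$$\operatorname{Var}Y^2(f)\le C\int_{(0,T]\times E}h_2\,(U_2f)^2,\qquad f\in\mathcal D.$$
Since $h_2$ is integrable over $(0,T]\times E$, integration in $z$ yields
$$\mathbf E\,\mathcal E_1(\nu*\rho_n)\le C\|gh_2\|_2^2+C\|U_2\check k_n\|_2^2 .$$
The right side is bounded, by (5.4) and Plancherel's theorem. By lower semicontinuity and Fatou's lemma, $\mathcal E_1(\nu)<\infty$ a.s. Theorem 5.1 now gives the mean.

For the converse, define random probability measures
$$O_j(f)=\int_0^\infty\!\!\int_0^\infty e^{-s-t}f(\eta^j_s+\tilde\eta^j_t)\,ds\,dt,\qquad j=1,2.$$
Here $\eta^j$ and $\tilde\eta^j$ have exponent $\Lambda_j$, and the four processes are independent of each other and of $Y^2$. A direct computation gives
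$$\mathbf E|\hat O_j|^2=\Big(\operatorname{Re}\frac1{1+\Lambda_j}\Big)^2\le\frac1{|1+\Lambda_j|^2}.$$
By Example 2.2, if $\mathcal E_j(\sigma)<\infty$, then $\sigma*O_j$ and $\sigma*\check O_j$ a.s. have densities in $L^2$. With Lemma 2.1 this gives:

$(*)$ If $\sigma\in M(S)$ is not $j$-exceptional, then a.s. neither $\sigma*O_j$ nor $\sigma*\check O_j$ is singular with respect to Lebesgue measure.

On the other hand, suppose that $\sigma$ is $2$-exceptional, and let $\sigma_z$ be its translate by $z$. Let $B\subset(0,\infty)\times\mathbb R^d$ be a compact neighbourhood of the support of $g$. For large $n$,
$$(\nu*\check\sigma*\check\rho_n)(z)=Y^2\big(g\,(\sigma_z*\rho_n)\big)\le\|g\|_\infty Y^2\big((1_B\sigma_z)*\rho_n\big).$$
By Theorem 5.1, this tends to zero in probability for each $z$. Lemma 2.2 therefore gives:

$(**)$ If $\sigma$ is $2$-exceptional, then $\nu*\check\sigma$ is a.s. singular.

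Now assume $\mathbf P\{\mathcal C(g)>0\}>0$. We apply Fubini's theorem repeatedly. By Theorem 5.1, $\nu$ fails to be $1$-exceptional on an event of positive probability. By $(*)$, $\nu*\check O_1$ is non-singular with positive probability. By $(**)$, $O_1$ fails to be $2$-exceptional on an event of positive probability. By $(*)$ again, $O_1*O_2$ is non-singular with positive probability. So the sum of the ranges of the four Lévy processes has positive expected Lebesgue measure.

Khoshnevisan and Xiao [20] proved the following for arbitrary independent Lévy processes in Euclidean space, with exponents $\Theta_1,\dots,\Theta_N$. The sum of their ranges has positive expected Lebesgue measure if and only if $\prod_k\operatorname{Re}\,(1+\Theta_k)^{-1}$ is integrable. In our case this says that $(U_1+\hat U_1)(U_2+\hat U_2)\delta_0$ has a density in $L^2$. That measure dominates $U_1U_2\delta_0$, and (5.4) follows. $\square$

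For rotationally symmetric stable motions with indices $\alpha_1\le\alpha_2$, condition (5.4) reads $d<\alpha_1+2\alpha_2$. For two Brownian motions this is the condition $d\le5$ of [5].

## 6. The states of immigration processes

In this section $Y$ is an immigration process with an arbitrary skew convolution semigroup and an arbitrary initial law. Condition (H) is not assumed. Fix $t>0$.

**Theorem 6.1.** *If (1.4) holds, then $Y_t$ is a.s. absolutely continuous with respect to Haar measure. Otherwise $Y_t$ is a.s. singular.*

**Theorem 6.2.** *Let $E=\mathbb R^d$, and let $\psi(z)$ be a positive multiple of $z^{1+\beta}$, where $0<\beta\le1$. Let $\varrho_r$ be the uniform probability density on the ball $B(0,r)$, and put*
$$e(r)=\int_0^1ds\int(P_s\varrho_r)^{1+\beta}\,dx,\qquad\gamma=\limsup_{r\downarrow0}\frac{\log e(r)}{\beta\log(1/r)} .$$
*Then, almost surely,*
$$\liminf_{r\downarrow0}\frac{\log Y_t(B(x,r))}{\log r}=d-\gamma\qquad\text{for }Y_t\text{-a.e. }x.$$

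By the usual density theorems [18, Chapter 10], $Y_t$ is then carried by a set of Hausdorff dimension at most $d-\gamma$ and charges no set of smaller dimension.

We make two reductions. For $0<r<t$, the law of $Y_t$ is the convolution of $N_r$ with a mixture of the laws $Q_r(\mu,\cdot)$. By [22, Theorem 3.7], the log-Laplace functional of $N_r$ is an integral over $(0,r]$, so $N_r\to\delta_0$ as $r\downarrow0$. Suppose the theorems hold for superprocesses. Then $Y_t$ has the asserted property apart from a summand whose mass tends to zero in probability. For Theorem 6.2 we use here that a measure and any measure it dominates have the same lower local dimension almost everywhere with respect to the smaller one. It therefore suffices to consider $X_t$ with $X_0=\mu$.

Also, by changing the unit of time we may assume $b\le1$. This affects neither (1.4) nor $\gamma$, because $\int\psi(P_sf)$ is non-increasing in $s$.

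For $f\in B_1(E)^+$ put
$$\mathcal I(f)=\mathcal E(\delta_0\otimes f\,dx)=\int_0^\infty ds\int\psi(e^{-s}P_sf)\,dx.$$
The same monotonicity shows that (1.4) is equivalent to $\mathcal E(\delta_{(0,0)})<\infty$. Let $\vartheta(z)=z-1+e^{-z}$.

**Lemma 6.3.** *Let $f\in B_1(E)^+$. The constants below do not depend on $f$.*

*(i) We have*
$$\mathbf E\int\big(1-e^{-X_t*\check f}\big)\le\mu(1)\|V_tf\|_1,\qquad\mathbf E\int\vartheta(X_t*\check f)\le C\,\mathcal I(f).$$

*(ii) For each $\delta>0$ there are $\delta',C'>0$ with the following property. If $\|V_tf\|_1\ge\delta\|f\|_1$, then some $0\le f'\le f$ satisfies $\|f'\|_1\ge\delta'\|f\|_1$ and $\mathcal I(f')\le C'\|f\|_1$.*

*Proof.* (i) Put $k(y)=\mu(V_tf(\cdot-y))$ and $k_0(y)=e^{-bt}\mu(P_tf(\cdot-y))$. By translation invariance, $(X_t*\check f)(y)$ has mean $k_0(y)$, and $\mathbf Ee^{-(X_t*\check f)(y)}=e^{-k(y)}$. The first bound follows from $1-e^{-k}\le k$.

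For the second, write $\mathbf E\vartheta(X_t*\check f)=(k_0-k)+\vartheta(k)$. By (1.2),
$$\int(k_0-k)=\mu(1)\int_0^te^{-b(t-s)}\|\psi(V_sf)\|_1\,ds\le C\,\mathcal I(f).$$
Also $\vartheta(z)\le z\wedge z^2\le\psi(z)/\psi(1)$. Jensen's inequality then gives
$$\int\vartheta(k)\le\int\vartheta(k_0)\le C\int\psi(P_tf)\le C\,\mathcal I(f).$$

(ii) For $s>0$ put
$$u(-s,\cdot)=e^{-(1-b)s}V_sf,\qquad w(-s,\cdot)=e^{-(1-b)s}\psi(V_sf),$$
and let both functions vanish at non-negative times. By (1.2), $u+Uw=U(\delta_0\otimes f\,dx)$. Since $b\le1$, we have $\int\psi(u)\le\int w\le\|f\|_1$. The function $e^{bs}\|V_sf\|_1$ is non-increasing in $s$, so $\int u\ge(1-e^{-t})e^{bt}\|V_tf\|_1$. Now apply Theorem 3.1. $\square$

*Proof of Theorem 6.1.* Let $\rho_n$ be a mollifier on $E$ with $\int\rho_n=1$. Write $X_t=D\,dx+X_t^s$ for the Lebesgue decomposition.

Suppose that (1.4) holds. By Lemma 2.2, for $\lambda>0$,
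$$\int\vartheta(\lambda X_t*\check\rho_n)\to\lambda X_t(1)-\int(1-e^{-\lambda D})\ge\lambda X_t^s(1).$$
We have $\mathcal I(\lambda\rho_n)\le\mathcal E(\lambda\delta_{(0,0)})$. Lemma 6.3(i) and Fatou's lemma therefore give
$$\mathbf EX^s_t(1)\le C\lambda^{-1}\mathcal E(\lambda\delta_{(0,0)}).$$
Since $\psi'(0)=0$, the right side tends to zero as $\lambda\downarrow0$, by dominated convergence.

Suppose that (1.4) fails. Then $\|V_t\rho_n\|_1\to0$. Otherwise Lemma 6.3(ii) would give, along a subsequence, functions $f_n'\le\rho_n$ with $\mathcal I(f_n')$ bounded and with masses converging to a positive number. Lower semicontinuity would then give $\mathcal E(\delta_{(0,0)})<\infty$. By Lemmas 2.2 and 6.3(i), $\mathbf E\int(1-e^{-D})=0$. $\square$

*Proof of Theorem 6.2.* Put $D_r=X_t*\varrho_r$. The quantity $\mathcal I(\lambda\varrho_r)$ lies between two constant multiples of $\lambda^{1+\beta}e(r)$.

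Let $a>\gamma$ and $\lambda=r^a$. If $\lambda D_{r/2}(x)>2^d$, then $\lambda D_r>1$ on $B(x,r/2)$. By Fubini's theorem,
$$X_t\{\lambda D_{r/2}>2^d\}\le2^d\int D_r1_{\{\lambda D_r>1\}}\le C\lambda^{-1}\int\vartheta(\lambda D_r).$$
By Lemma 6.3(i), the expectation is at most $Cr^{a\beta}e(r)$, which is summable along $r=2^{-n}$. So, almost surely, $D_r(x)=O(r^{-a})$ for $X_t$-a.e. $x$. The lower limit in the theorem is thus at least $d-a$.

Let $a<\gamma$. Choose $r_n\downarrow0$ such that $\lambda_n^\beta e(r_n)\to\infty$, where $\lambda_n=r_n^a$. We claim that
$$\lambda_n^{-1}\|V_t(\lambda_n\varrho_{r_n})\|_1\to0. \tag{6.1}$$
Otherwise Lemma 6.3(ii) gives, along a subsequence, $f_n'\le\lambda_n\varrho_{r_n}$ with $\|f_n'\|_1\ge\delta'\lambda_n$ and $\mathcal I(f_n')\le C'\lambda_n$. But $f_n'*\varrho_{2r_n}\ge2^{-d}\delta'\lambda_n\varrho_{r_n}$, and convolution does not increase $\mathcal I$. So $\lambda_n^\beta e(r_n)$ would be bounded along that subsequence, a contradiction.

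If $\lambda_nD_{2r_n}(x)\le2^{-d}$, then $\lambda_nD_{r_n}\le1$ on $B(x,r_n)$. Consequently,
$$X_t\{\lambda_nD_{2r_n}\le2^{-d}\}\le\int D_{r_n}1_{\{\lambda_nD_{r_n}\le1\}}\le2\lambda_n^{-1}\int\big(1-e^{-\lambda_nD_{r_n}}\big).$$
The expectation tends to zero, by Lemma 6.3(i) and (6.1). By Fatou's lemma, almost surely, for $X_t$-a.e. $x$ we have $D_{2r_n}(x)>2^{-d}r_n^{-a}$ infinitely often. The lower limit is thus at most $d-a$. Let $a\to\gamma$ from both sides. $\square$

**Example 6.1.** For a rotationally symmetric $\alpha$-stable motion, Theorem 6.2 gives the known value $d\wedge(\alpha/\beta)$. For $\beta=1$ and an arbitrary motion, let $\xi'$ be an independent copy of $\xi$. Then $e(r)=\int_0^1\mathbf E(\varrho_r*\varrho_r)(\xi_s-\xi_s')\,ds$, and so
$$d-\gamma=\liminf_{r\downarrow0}\frac1{\log r}\log\int_0^1\mathbf P\{|\xi_s-\xi'_s|\le r\}\,ds .$$
By Pruitt's theorem [28], this number is the Hausdorff dimension of the range of $\xi-\xi'$. Under binary branching, the carrying dimension of the population is therefore that of the range of the symmetrized motion.
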